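\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\dt}{\delta}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hC}[1]{$(\mathcal{C}_{#1})$}
\newcommand{\hL}{$(\mathcal{L})$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

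\title[H-J equations with comparable discount and viscosity]{Convergence and divergence of solutions for Hamilton--Jacobi equations with comparable discount and viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35F21, 37J51, 49L25}
\keywords{Hamilton--Jacobi equations, vanishing discount, vanishing viscosity, Mather measures, ergodic constant}

\begin{document}

\begin{abstract}
Let $H$ be a Tonelli Hamiltonian on $\T^n$ with ergodic constant $c(H)$, and let $u_\lb$ solve
\[
\lb u+H(x,Du)=\eps(\lb)\Delta u+c(H),\qquad x\in\T^n,
\]
where $\eps(\lb)/\lb\to\eta\in(0,+\infty)$ as $\lb\to0^+$. Wang and Zhang asked whether $u_\lb$ must converge. We prove that the answer is yes for $n=1$ and no for every $n\geq2$. The counterexamples have the form $|p+P|^2-V(x)$ with $V\in C^\infty$. For one of them the viscous ergodic constant has no derivative at zero viscosity. For the other it has one, but no additive normalization of $u_\lb$ converges. We also prove convergence in all dimensions for a class containing every reversible Hamiltonian, with no nondegeneracy assumption. In the convergent cases we give the limit explicitly.
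\end{abstract}

\maketitle

\section{Introduction}

Let $\T^n=\R^n/\Z^n$ and let $H:\T^n\times\R^n\to\R$ be a Tonelli Hamiltonian. There is exactly one number $c(H)$, the \emph{ergodic constant}, for which the critical Hamilton--Jacobi (H-J) equation
\begin{equation}\label{eq:crit}
H(x,Du)=c(H),\qquad x\in\T^n,
\end{equation}
has viscosity solutions \cite{LPV}. These need not be unique up to constants. To select one of them, one may add a small discount $\lb u$ to the equation, or one may pass to the viscous ergodic problem
\begin{equation}\label{eq:erg}
H(x,Du)=\eps\Delta u+c(\eps),\qquad x\in\T^n,
\end{equation}
which determines $c(\eps)$, and determines $u$ up to a constant. This paper concerns the solution $u_\lb$ of the equation with both terms,
\begin{equation}\label{eq:main}
\lb u+H(x,Du)=\eps(\lb)\Delta u+c(H),\qquad x\in\T^n,
\end{equation}
when $\lb$ and $\eps=\eps(\lb)$ vanish at the same rate.

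Taken separately, the two approximations behave differently. The vanishing discount limit always exists, by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. The vanishing viscosity limit exists under hyperbolicity and uniqueness assumptions \cite{AIPS,JKM}, but Liu, Tran and Yu \cite{LTY} showed that it can fail for potentials of any finite smoothness. For \eqref{eq:main}, Wang and Zhang \cite{WZ} proved convergence when $\eps=o(\lb)$. They asked whether convergence persists for $\eps=O(\lb)$, or whether some Hamiltonian gives several limits \cite[Open Problem 1.3]{WZ}. The best result so far is due to Mitake, Ni and Tran \cite{MNT}. They proved convergence in this regime for $H=|p|^2-V(x)$ when $V$ has finitely many minimum points, all nondegenerate.

We answer the question of Wang and Zhang. \emph{Convergence holds for all Tonelli Hamiltonians if $n=1$, and it fails for some smooth ones if $n\geq2$.}

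Our starting point is an idea of Tu and Zhang \cite{TZ1}, developed for state-constraint problems on variable domains after the earlier work \cite{Tu}. A second perturbation of size $\eta\lb$ leaves a first-order cost on each Mather measure. The limit is then the largest critical subsolution whose averages do not exceed $\eta$ times these costs, and the cost is read off from the occupation measures of optimal trajectories. In \cite{TZ1} the perturbation is a dilation of the domain, and the cost is the linear functional $\int\langle\partial_xL,x\rangle\,d\mu$. Viscosity is a singular perturbation, so its cost has to be found at the scale $\sqrt\eps$. We compute it at equilibria, and we find that on the circle it need not be linear in the measure. On $\T^2$ we construct a Mather measure whose cost oscillates as $\eps\to0^+$.

\subsection{Setting}
We use the following assumptions.
\begin{itemize}
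\item[\hC1] $H\in C^2(\T^n\times\R^n)$ is superlinear in $p$, and $\partial_{pp}H$ is positive definite.
\item[\hC2] $\inf_x\big(\frac1{2n}H^2+\partial_xH\cdot p\big)\to+\infty$ as $|p|\to\infty$.
\item[\hL] $\eps(\lb)$ is positive and continuous, and $\lim_{\lb\to0^+}\eps(\lb)/\lb=\eta\in(0,+\infty)$.
\end{itemize}
Condition \hC2 is only used for the usual Bernstein gradient bound. The existence of the limit in \hL{} cannot be dropped, because the limit of $u_\lb$ depends on $\eta$ already in \cite{MNT}.

Let $p_0(x)$ be the minimum point of $H(x,\cdot)$, and put
\[
V(x):=c(H)-H(x,p_0(x))\geq0,\qquad Z:=\{V=0\}.
\]
Then $p_0\in C^1$, and $V\in C^2$ because $DV=-\partial_xH(x,p_0)$. For $z\in Z$ let $A(z):=\partial_{pp}H(z,p_0(z))$, and let $S(z)$ be the unique symmetric nonnegative matrix with $SAS=D^2V(z)$. We define
\[
J(z):=\Div p_0(z)+\tr S(z),\qquad
\cE^\eta:=\big\{w\text{ is a subsolution of \eqref{eq:crit}}\;\big|\;w\leq\eta J\text{ on }Z\big\}.
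\]
Subsolutions of \eqref{eq:crit} are understood in the viscosity sense. Equivalently, they are Lipschitz functions satisfying the inequality a.e. One further condition appears in our first theorem.
\begin{itemize}
\item[\hC3] The $1$-form $p_0$ is closed, and there are $\sigma>1$ and a Lipschitz function $w_0$ on $\T^n$ such that $H\big(x,p_0+\sigma(Dw_0-p_0)\big)\leq c(H)$ a.e.
\end{itemize}

\subsection{Main results}
We begin with a convergence result valid in all dimensions.

\begin{thm}\label{thm:flat}
Assume \hC1--\hC3 and \hL. Then $Z\neq\emptyset$, and $u_\lb\to\sup\cE^\eta$ uniformly as $\lb\to0^+$.
\end{thm}

\begin{rmk}\quad
\begin{itemize}
\item[(i)] Condition \hC3 holds with $w_0=0$ if $H(x,-p)=H(x,p)$. For $H=|p+P|^2-V(x)$ it holds whenever $P$ is interior to the minimal level set of the effective Hamiltonian.
\item[(ii)] In terms of the Ma\~n\'e potential $d$, the limit is $\min_{z\in Z}\{\eta J(z)+d(z,\cdot)\}$. This is the formula of \cite[Theorem 1.1 and Corollary 1.2]{MNT} in their setting. Here $Z$ may be any nonempty closed set, and $D^2V$ may degenerate on it in any way.
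\end{itemize}
\end{rmk}

For $n=1$, let $p_-(x)\leq p_+(x)$ be the roots of $H(x,\cdot)=c(H)$. We call $H$ \emph{cyclic} if one of $p_\pm$, denoted by $p_*$, has zero mean, and if $V''>0$ on $Z$. Then $Z$ is finite, possibly empty, and for $f\in C(\T)$ we set
\[
\Lambda(f):=\int_\T\frac{f-p_*'}{|\partial_pH(x,p_*)|}\,dx\quad\text{if }Z=\emptyset,
\qquad
\Lambda(f):=\sum_{z\in Z}\frac{f(z)-p_0'(z)}{A(z)S(z)}\quad\text{if }Z\neq\emptyset.
\]

\begin{thm}\label{thm:1d}
Let $n=1$, and assume \hC1, \hC2 and \hL. Then $u_\lb$ converges uniformly as $\lb\to0^+$. The limit is $\sup\{w\in\cE^\eta\mid\Lambda(w/\eta)\leq0\}$ if $H$ is cyclic, and $\sup\cE^\eta$ otherwise.
\end{thm}

Our main result shows that no such theorem holds in higher dimensions.

\begin{thm}\label{thm:div}
Let $n\geq2$. There are $P\in\R^n$ and $V_1,V_2\in C^\infty(\T^n)$ such that the Hamiltonians $H_i=|p+P|^2-V_i(x)$ satisfy $c(H_i)=0$, and the following holds for every $\eps(\lb)$ satisfying \hL.
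\begin{itemize}
\item[(i)] For $H_1$, the family $u_\lb$ has at least two distinct limits along sequences $\lb\to0^+$. Moreover,
\[
\liminf_{\eps\to0^+}\frac{c(\eps)}{\eps}<0=\limsup_{\eps\to0^+}\frac{c(\eps)}{\eps}.
\]
\item[(ii)] For $H_2$, we have $c(\eps)=o(\eps)$, but $u_\lb-a_\lb$ does not converge for any choice of constants $a_\lb$.
\end{itemize}
\end{thm}

\begin{rmk}\quad
\begin{itemize}
\item[(i)] By \cite[Theorem 1.1]{TZ2}, $c(\eps)$ is $C^1$ for $\eps>0$ and Lipschitz up to $\eps=0$. Part (i) shows that it need not be differentiable at $0$. Part (ii) shows that differentiability at $0$ does not imply convergence.
\item[(ii)] Divergence was known for $\lb=0$ \cite{LTY} and for $\lb=\eps^\alpha$ with $\alpha>1$ \cite[Theorem 1.4]{MNT}. See also \cite{Zh} for a principal eigenvalue with a Lipschitz drift. These examples are one-dimensional, and their coefficients have limited smoothness and oscillate near a point. By Theorem \ref{thm:1d}, no one-dimensional Tonelli example exists in our regime.
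\item[(iii)] Our mechanism is arithmetic. We take a hyperbolic Aubry--Mather set with golden slope and put a tube of homoclinic minimizers in its gap. At the resolution $\sqrt\eps$ the tube is visible for a length $|\log\eps|$. If this length is a Fibonacci return time, the tube closes up and viscosity costs almost nothing. Halfway between two return times, a fixed share of the mass must cross channels narrower than $\sqrt\eps$, and the cost stays positive.
\item[(iv)] The influence of continued fractions on the low-temperature behavior of Aubry--Mather sets was observed in the physics literature by Vallet, Schilling and Aubry \cite{VSA}; see also \cite{CM}. For minimal geodesics on the hyperbolic punctured torus, on which our construction is based, see \cite{MR}.
\end{itemize}
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:flat} computes the cost of viscosity at equilibria and proves Theorem \ref{thm:flat}. Section \ref{sec:1d} proves Theorem \ref{thm:1d}. Section \ref{sec:div} proves Theorem \ref{thm:div}. Three technical lemmas are proved in the Appendix. From now on we normalize $c(H)=0$, and $C$ denotes positive constants independent of $\lb$ and $\eps$.

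\section{The cost of viscosity at equilibria}\label{sec:flat}

We use two known facts. First, under \hC1, \hC2 and \hL, equation \eqref{eq:main} has a unique solution $u_\lb\in C^2(\T^n)$, and these solutions are uniformly bounded and equi-Lipschitz for small $\lb$ \cite[Proposition 2.3]{WZ}. A uniform limit $u_0$ of $u_\lb$ along a sequence $\lb\to0^+$ will be called an \emph{accumulating function}. It solves \eqref{eq:crit}. When $u_0$ is given, limits in $\lb$ are taken along the corresponding sequence. Second, for a Tonelli Hamiltonian, every subsolution of $H(x,Dw)\leq c$ is a uniform limit of $C^{1,1}$ subsolutions \cite{Be}.

For $z\in Z$, Taylor's formula in $p$ gives
\begin{equation}\label{eq:taylor}
H(x,p_0(x)+q)=\tfrac12\big(A(z)+o(1)\big)q\cdot q-V(x)\qquad\text{as }(x,q)\to(z,0).
\end{equation}
Since $V\geq0$ is $C^2$, we also have $|DV|\leq C\sqrt V$. The next lemma extends \cite[Lemma 2.2]{MNT}.

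\begin{lem}\label{lem:upper}
If $p_0$ is closed, then every accumulating function belongs to $\cE^\eta$.
\end{lem}

\begin{proof}
Fix $z\in Z$ and write $y=x-z$, $A=A(z)$, $N=D^2V(z)$. Near $z$ we have $p_0=D\varphi$ with $\varphi\in C^2$. For $\dt>0$ let $S_\dt>0$ solve $S_\dt AS_\dt=N+\dt I$, and put $\Phi:=\varphi+\frac12S_\dt y\cdot y$. By \eqref{eq:taylor}, $H(x,D\Phi)\geq0$ near $z$.

Let $q:=Du_0-p_0$. From $H(x,Du_0)\leq0$ we get $|q|\leq C|y|$, and then
\[
Aq\cdot q\leq\big(N+\tfrac\dt2I\big)y\cdot y\leq\theta^2AS_\dt y\cdot S_\dt y
\]
a.e. near $z$, for some $\theta<1$. Hence $D(u_0-\Phi)\cdot AS_\dt y\leq-(1-\theta)AS_\dt y\cdot S_\dt y$ a.e. So $u_0-\Phi$ strictly decreases along the nonconstant orbits of $\dot y=AS_\dt y$, all of which issue from $z$. Thus $z$ is a strict local maximum point of $u_0-\Phi$.

Consequently $u_\lb-\Phi$ has local maxima at points $x_\lb\to z$. There \eqref{eq:main} gives $\lb u_\lb(x_\lb)\leq\eps\Delta\Phi(x_\lb)$. Letting $\lb\to0^+$ and then $\dt\to0^+$, we obtain $u_0(z)\leq\eta J(z)$.
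\end{proof}

For the reverse inequality we need barriers which decrease faster than any strict subsolution. They are built from the following functions; see the Appendix for the proof.

\begin{lem}\label{lem:ric}
For each $\alpha<1$ there are smooth functions $R_\alpha,\Theta_\alpha$ on $\R$ such that $R_\alpha$ and $\Theta_\alpha'$ both solve $R'=\frac12(R^2-s^2)+\alpha$, and
\[
R_\alpha(s)=|s|+\frac{\sgn s-\alpha+o(1)}{|s|},\qquad
\Theta_\alpha(s)=-\big(\tfrac12+o(1)\big)s^2\qquad\text{as }|s|\to\infty.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $u_0$ be an accumulating function. By Lemma \ref{lem:upper}, it suffices to show that $Z\ne\emptyset$ and that
\begin{equation}\label{eq:min}
\min_{\T^n}(u_0-w)\geq\min_Z(\eta J-w)\qquad\text{for every subsolution }w.
\end{equation}

\emph{Step 1. Reduction.} The set $K(x):=\{q\mid H(x,p_0(x)+q)\leq0\}$ is convex and contains $0$. Write $p_0=D\varphi_0-P$ with $\varphi_0\in C^2(\T^n)$ and $P\in\R^n$. Condition \hC3 says that $\sigma w_0+(1-\sigma)\varphi_0$ is a subsolution for the Tonelli Hamiltonian $H(x,p+(\sigma-1)P)$. By \cite{Be} we may therefore take $w_0\in C^{1,1}$. Inequality \eqref{eq:min} is stable under uniform limits. So we may take $w\in C^{1,1}$, and then replace $w$ by $(1-\dt)w+\dt w_0$. Hence we may assume
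\begin{equation}\label{eq:theta}
w\in C^{1,1},\qquad Dw-p_0\in\theta K(x)\quad\text{for some }\theta\in(0,1).
\end{equation}
By convexity, $H(x,Dw)\leq-(1-\theta)V$.

Let $x_\lb$ minimize $u_\lb-w$. Along a subsequence, $x_\lb$ tends to a minimum point $z$ of $u_0-w$. At $x_\lb$ we have $Du_\lb=Dw$ and $\Delta u_\lb\geq-C$. So \eqref{eq:main} gives
\begin{equation}\label{eq:Vsmall}
V(x_\lb)\leq C\eps,\qquad|DV(x_\lb)|\leq C\sqrt\eps.
\end{equation}
In particular $z\in Z$. It remains to prove that $u_0(z)\geq\eta J(z)$.

\emph{Step 2. Dilation.} Choose a matrix $B$ with $BB^T=A(z)$ and $B^TD^2V(z)B=\diag(\nu_i^2)$, where $\nu_i\geq0$. Put $\Sigma:=B^{-1}B^{-T}$. Then $S(z)=B^{-T}\diag(\nu_i)B^{-1}$, so $\tr S(z)=\sum_i\Sigma_{ii}\nu_i$.

By \eqref{eq:Vsmall}, a subsequence of $\eps^{-1}V(x_\lb+\sqrt\eps B\,\cdot)$ converges locally uniformly to a nonnegative quadratic polynomial with Hessian $\diag(\nu_i^2)$. Hence there are $y^0\in\R^n$ and $l\geq0$ such that, in the variable $y$ defined by $x=x_\lb+\sqrt\eps B(y-y^0)$,
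\[
\eps^{-1}V(x)\longrightarrow V_\infty(y):=\tfrac12\Big(l^2+\sum_i\nu_i^2y_i^2\Big).
\]
Let $\varphi$ be a primitive of $p_0$ near $z$. Define
\[
U_\lb(y):=\eps^{-1}\big[(u_\lb-\varphi)(x)-(u_\lb-\varphi)(x_\lb)\big],
\]
and define $W_\lb$ from $w$ in the same way. Then $U_\lb\geq W_\lb$, and both vanish at $y^0$. By \eqref{eq:taylor} and \eqref{eq:theta}, $|DW_\lb|\leq\theta\sqrt{2V_\infty}+o(1)$ locally uniformly.

Split $y=(y',y'')$, where $y''$ collects the coordinates with $\nu_i=0$. Integrate the gradient bound along segments from $y^0$ to $0$ and from $0$ to $(0,y'')$, and then along the curve $(e^{\nu_it}y_i)_i$, $t\leq0$. This gives, locally uniformly,
\begin{equation}\label{eq:Wlow}
U_\lb(y)\geq-\theta\Big(\tfrac12\sum_i\nu_iy_i^2+l|y''|\Big)-C(1+|y'|)-o(1).
\end{equation}

\emph{Step 3. The barrier.} For $\alpha<1$ and $\dt\in(0,1)$ put
\[
\Phi(y):=\sum_{\nu_i>0}\Sigma_{ii}\,\Theta_\alpha\big(\sqrt{\nu_i/\Sigma_{ii}}\;y_i\big)-(l+\dt)\sqrt{\dt^{-2}+|y''|^2}.
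\]
By Lemma \ref{lem:ric}, with $C$ independent of $\dt$,
\[
\tr(\Sigma D^2\Phi)-\tfrac12|D\Phi|^2+V_\infty\geq\alpha\tr S(z)-C\dt\qquad\text{in }\R^n.
\]
Since $\theta<1$, the growth of $\Theta_\alpha$ and \eqref{eq:Wlow} show that $U_\lb-\Phi>-\Phi(y^0)$ on a fixed large sphere around $y^0$, for all small $\lb$. So $U_\lb-\Phi$ has a local minimum inside this sphere. At the corresponding point, \eqref{eq:main} and \eqref{eq:taylor} give
\[
\frac\lb\eps u_\lb=\Delta u_\lb-\frac{H(x,Du_\lb)}\eps\geq\Div p_0(z)+\alpha\tr S(z)-C\dt-o(1).
\]
Let $\lb\to0^+$, then $\dt\to0^+$ and $\alpha\to1^-$. We obtain $u_0(z)\geq\eta J(z)$.
\end{proof}

\section{Convergence of solutions in dimension one}\label{sec:1d}

Let $n=1$ and $b(x):=\partial_pH(x,p_+(x))\geq0$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:pplus}
The functions $p_+$ and $b$ are Lipschitz. Outside $Z$, $p_+$ is $C^2$ and $b>0$. As $x\to z\in Z$,
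\[
b(x)=\big(A(z)S(z)+o(1)\big)|x-z|,\qquad
p_+'(x)=p_0'(z)+S(z)\sgn(x-z)+o(1)\quad\text{a.e.}
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Since subsolutions exist, $\int p_-\leq0\leq\int p_+$. If both integrals vanish, then $V\equiv0$ and $p_0$ has zero mean. If neither vanishes, then $p_0+\theta(p_\pm-p_0)$ has zero mean for one of the signs and some $\theta\in[0,1)$. In both cases \hC3 holds and $H$ is not cyclic, so Theorem \ref{thm:flat} applies.

The statement is invariant under the reflection $H(x,p)\mapsto H(-x,-p)$, which exchanges the two branches. So we may assume
\[
\int p_-<0=\int p_+.
\]
Then the subsolutions are exactly the primitives of $p_+$. Let $u_0$ be an accumulating function, and put $f:=u_0/\eta$ and $f_\lb:=\lb u_\lb/\eps$. By Lemma \ref{lem:upper}, $f\leq J$ on $Z$. We shall show that $\Lambda(f)\leq0$ in the cyclic case, and that one of the constraints on $f$ is an equality. This identifies $u_0$. Put $b_\eps:=\max\{b,\sqrt\eps\}$. Let $T_\eps:=1$ if $Z=\emptyset$, and $T_\eps:=|\log\eps|$ otherwise.

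\emph{Step 1. If $H$ is cyclic, then $\Lambda(f)\leq0$.} The function $q:=u_\lb'-p_+$ has zero mean and is uniformly bounded. By \eqref{eq:main} and \hC1,
\[
\eps q'\geq bq+C^{-1}q^2+\eps(f_\lb-p_+')\qquad\text{a.e.}
\]
Divide by $b_\eps$, integrate by parts and use $\int q=0$. Since $0\leq1-b/b_\eps\leq\eps/b_\eps^2$, we get
\[
\eps\int\frac{f_\lb-p_+'}{b_\eps}
\leq\int\Big(\frac{\eps b_\eps'}{b_\eps^2}\,q+\Big(1-\frac b{b_\eps}\Big)q-\frac{q^2}{Cb_\eps}\Big)
\leq C\eps^2\int b_\eps^{-3}.
\]
By Lemma \ref{lem:pplus}, the left side is $\eps T_\eps(\Lambda(f)+o(1))$. The right side is $O(\eps^2)$ if $Z=\emptyset$, and $O(\eps)$ otherwise. The claim follows.

\emph{Step 2. Approximate branches.} Suppose that no constraint is an equality. Choose $\dt>0$ with $f+2\dt<J$ on $Z$ and, in the cyclic case, $\Lambda(f+2\dt)<0$. For small $\eps$ we construct local Lipschitz solutions $q$ of
\begin{equation}\label{eq:branch}
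H(x,p_++q)+\eps(f+\dt)\leq\eps(p_++q)'\qquad\text{a.e.}
\end{equation}

(a) Let $Z_0:=\{z\in Z\mid V''(z)=0\}$. On $Z_0$ we have $J=p_0'$. By Lemma \ref{lem:pplus}, $p_+'>f+2\dt$ a.e. in an open neighborhood $O_0$ of $Z_0$; we take $O_0=\emptyset$ if $Z_0=\emptyset$. In $O_0$ let $q:=\dt'\eps/b_\eps$. Then $H(x,p_++q)$ and $\eps|q'|$ are at most $C\dt'\eps$. So \eqref{eq:branch} holds for a small fixed $\dt'>0$.

(b) The set $Z\setminus O_0$ is finite and consists of isolated points of $Z$. For such a point $z$ write $A=A(z)$ and $S=S(z)$, and define $\alpha<1$ by $f(z)+2\dt=p_0'(z)+\alpha S$. Put
\[
s:=\sqrt{AS/\eps}\,(x-z),\qquad\zeta(s):=R_\alpha(s)-|s|,\qquad q:=\sqrt{\eps S/A}\;\zeta(s).
\]
By Lemma \ref{lem:ric}, $\zeta$ and $s\zeta$ are bounded, and $q'=S\big(|s|\zeta+\frac12\zeta^2+\alpha-\sgn s\big)$. By Lemma \ref{lem:pplus},
\[
\eps^{-1}H(x,p_++q)=S\big(|s|\zeta+\tfrac12\zeta^2\big)+o(1)\qquad\text{as }|x-z|+\eps\to0.
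\]
Hence $(p_++q)'-\eps^{-1}H(x,p_++q)=f(z)+2\dt+o(1)$, and \eqref{eq:branch} holds in a fixed small interval $O_z\ni z$. After shrinking, $O_0$ and the $O_z$ are pairwise disjoint and still cover $Z$.

(c) In $\T\setminus Z$ let $q:=\eps(p_+'-f-2\dt)/b$. On any compact subset, \eqref{eq:branch} holds for small $\eps$.

Glue these functions with a fixed partition of unity subordinate to $O_0$, the $O_z$ and $\T\setminus Z$. Call the result $q_\eps$. The cutoffs are locally constant near $Z$, and away from $Z$ all the local functions are $O(\eps)$. By convexity, $p:=p_++q_\eps$ satisfies
\begin{equation}\label{eq:branch2}
H(x,p)+\eps(f+\dt/2)\leq\eps p'\qquad\text{a.e. in }\T.
\end{equation}
Also $q_\eps\to0$ uniformly. So far we have only used $f+2\dt<J$ on $Z$. By reflection, \eqref{eq:branch2} therefore has a second periodic solution $p_-+o(1)$, and this one has negative mean.

\emph{Step 3. Contradiction.} We claim that $\int q_\eps>0$. In (b) we have $q=\eps|s|\zeta(s)/(A|x-z|)$. By Lemma \ref{lem:ric}, this piece contributes
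\[
\eps|\log\eps|\Big(\frac{p_0'(z)-f(z)-2\dt}{A(z)S(z)}+o(1)\Big)
\]
to the integral. If $Z_0=\emptyset$, then $H$ is cyclic and $\int q_\eps=-\eps T_\eps\big(\Lambda(f+2\dt)+o(1)\big)>0$. If there is $z\in Z_0$, then $b=o(|x-z|)$. So the contribution of (a), divided by $\eps|\log\eps|$, tends to $+\infty$, and it dominates the others. This proves the claim.

A convex combination of our two solutions of \eqref{eq:branch2} thus has zero mean. It is the derivative of a function $\phi\in C^{1,1}(\T)$, and it still satisfies \eqref{eq:branch2}. At a minimum point of $u_\lb-\phi$ we have $u_\lb'=\phi'$. For small $\lb$, we get a.e. near that point
\[
\eps(u_\lb-\phi)''\leq H(x,u_\lb')-H(x,\phi')+\eps(f_\lb-f-\dt/2)<0.
\]
This is impossible near a minimum, and the proof is finished.
\end{proof}

\section{Divergence of solutions in higher dimensions}\label{sec:div}

It suffices to prove Theorem \ref{thm:div} for $n=2$. For $n>2$ we let the potentials be independent of $x_3,\dots,x_n$ and extend $P$ by zeros. By uniqueness, $u_\lb$ and $c(\eps)$ are unchanged.

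\subsection{Construction of the Hamiltonian}
Put $\omega:=(\sqrt5-1)/2$ and $\ell(x):=x_2-\omega x_1$. Consider a metric $g=\rho^2|dx|^2$ on $\R^2$, where $\rho>0$ is smooth and $\Z^2$-periodic. A geodesic is \emph{minimal} if all its arcs minimize length in $\R^2$. A \emph{calibration} of class $P\in\R^2$ is a Lipschitz function $F$ such that $F-P\cdot x$ is periodic and $|DF|\leq\rho$ a.e. It \emph{calibrates} a unit speed curve $\gamma$ if $F(\gamma(t))-t$ is constant. Such a curve is a minimal geodesic.

Let $\cG(g)$ be the set of minimal geodesics $\gamma:\R\to\R^2$ on which $\ell$ is bounded, oriented so that $x_1\to+\infty$. We use the following classical results of Aubry--Mather theory \cite{B1,B2,Ma}.
\begin{itemize}
\item[(F1)] $\cG(g)$ is closed and $\Z^2$-invariant. Distinct elements are disjoint, and the oscillation of $\ell$ along them is uniformly bounded. For $k\in\Z^2$, the curve $\gamma+k$ lies above $\gamma$ if and only if $\ell(k)>0$.
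\item[(F2)] The geodesic flow of $\T^2$, restricted to $\cG(g)$, has exactly one invariant probability measure.
\item[(F3)] There is a calibration, of some class $P$ with $P\cdot(1,\omega)>0$, which calibrates an element of $\cG(g)$.
\end{itemize}

\emph{The lamination.} The punctured torus $\T^2\setminus\{0\}$ carries a complete conformal metric of curvature $-1$. A neighborhood of the puncture is isometric to $\{y\geq1\}/(\xi\sim\xi+1)$ with the metric $(d\xi^2+dy^2)/y^2$. We change the conformal factor in the \emph{cap} $\{y>e^2\}$ to obtain a smooth metric $g_0=\rho_0^2|dx|^2$ on $\T^2$.

No element of $\cG(g_0)$ meets a lift of $\{y\geq e\}$. Otherwise it would contain an arc of length at least $2$ with both ends on a closed curve of length $1$. So $g_0$ has curvature $-1$ within distance $1$ of each element of $\cG(g_0)$.

Fix $P$ and a calibration $F_0$ given by (F3) for $g_0$. We call \emph{leaves} the elements of $\cG(g_0)$ calibrated by $F_0$, and we parametrize them by $F_0(\gamma(t))=t$. Their union is closed and $\Z^2$-invariant. Let $G$ be the component of its complement which contains $0$. It is an open strip bounded by two leaves, its \emph{edges}. By (F1), the strips $G+k$, $k\in\Z^2$, are pairwise disjoint and ordered like the numbers $\ell(k)$. In particular $G$ projects injectively to $\T^2$, and $G\cap\Z^2=\{0\}$. The next lemma is proved in the Appendix.

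\begin{lem}\label{lem:strip}
Let $\Omega$ be the closed strip between two leaves $\gamma,\tilde\gamma$ on which $|\ell|\leq M$. Suppose that $\Omega$ contains no $k\in\Z^2$ with $t_1<P\cdot k<t_2$. Then
\[
\dist\big(\gamma(t),\tilde\gamma(t)\big)\leq C_M\big(e^{t_1-t}+e^{t-t_2}\big),\qquad t\in\R.
\]
If $t_1=-\infty$ or $t_2=+\infty$, then the corresponding end of $\Omega$ is isometric to a region $\{0\leq\xi\leq1,\ y\geq y_0\}$ of the hyperbolic half-plane.
\end{lem}

Near a leaf we use Fermi coordinates $(t,r)$, where $r$ is the signed distance. For a small uniform $r_0>0$ they form a chart on $\{|r|<r_0\}$, in which the metric is $\cosh^2r\,dt^2+dr^2$. For an edge of $G$ we take $r>0$ in $G$.

\emph{The tube.} Lemma \ref{lem:strip} applies to the future end $E_+$ and to the past end $E_-$ of $\overline G$. It shows that $F_0=a_\pm\pm\log y$ on both sides of $E_\pm$, with the same constant $a_\pm$. Choose a smooth $\varsigma:[0,1]\to[0,1]$ with $|\varsigma'|\leq1$, equal to $\min\{\xi,1-\xi\}$ near the endpoints and to $0$ near $\frac12$. With $y_0$ large, set
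\[
F:=a_\pm\pm\tfrac12\log\big(y^2+\varsigma(\xi)^2\big)\quad\text{on }E_\pm,
\qquad\text{so that}\qquad
\frac{|DF|^2}{\rho_0^2}=\frac{y^2(y^2+\varsigma^2\varsigma'^2)}{(y^2+\varsigma^2)^2}\leq1.
\]
Equality holds near $\xi=\frac12$. Near the two sides, $F$ is the Fermi coordinate $t$. We also set $F:=t$ in thin collars in $\overline G$ along the remaining compact parts of the edges.

Join the two rays $\{\xi=\frac12\}$ to form a smooth simple curve $\Gamma\subset G\setminus\{0\}$ which avoids the collars. Note that $F<0$ on $E_-$ and $F>0$ on $E_+$. After slightly shrinking the ends and the collars, we can therefore extend $F$ smoothly to $\overline G$ so that $DF$ is nonzero and tangent to $\Gamma$ along $\Gamma$. We also make $F$ constant on a small closed disc $\mathcal D\subset G\setminus\Gamma$ centered at $0$. A partition of unity now gives a smooth $\rho>0$ on $\overline G$ such that
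\[
\rho\geq|DF|\ \text{ in }G,\qquad\rho=|DF|\ \text{ near }\Gamma,\qquad\rho=\rho_0\ \text{ outside a compact subset of }G.
\]
The positive values of $\rho$ inside $\mathcal D$ are still at our disposal.

Extend $\rho$ and $F-P\cdot x$ periodically to $G+\Z^2$, and put $\rho:=\rho_0$ and $F:=F_0$ elsewhere. Then $\rho$ is smooth. The function $F-F_0$ has bounded gradient in $G$ and vanishes on $\partial G$. Hence $F$ is a calibration for $g:=\rho^2|dx|^2$, and it calibrates all the leaves. We decrease $r_0$ so that it is less than the injectivity radius of $g$ and so that $g=g_0$ within distance $r_0$ of the leaves. We define
\[
V_1:=\rho^2,\qquad H_1:=|p+P|^2-V_1,\qquad W:=V_1-|DF|^2\geq0.
\]
Since $y$ is comparable to $e^{|t|}$ in the ends, the construction has the following two properties.
\begin{itemize}
\item[(P1)] There is $\theta_0>0$ such that, for each edge, the zone $\{0<r\leq2\theta_0e^{-|t|}\}$ lies in $G$. In this zone $F=t$, and so $W=\rho^2\tanh^2r$.
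\item[(P2)] The gradient lines of $F$ close to $\Gamma$ form a tube $X:\R\times[-1,1]\to G$ with $F(X(t,s))=t$. In it $g=dt^2+h^2ds^2$, where $h(t,s)=h_\pm(s)e^{-|t|}$ for large $\pm t$. For each edge $\gamma$ we have $\dist(X(t,s),\gamma(t))\leq Ce^{-|t|}$.
\end{itemize}

We have $c(H_1)=0$. Indeed, $F-P\cdot x$ is a subsolution at level $0$. If $w$ were a subsolution at a negative level, then $w+P\cdot x$ would have Lipschitz constant less than $1$ for $g$. This is impossible, because $P\cdot\gamma(t)=t+O(1)$ on a leaf.

Recall that Mather measures are the closed probability measures on $\T^2\times\R^2$ which minimize the Lagrangian action. They are invariant, and their orbits are calibrated by every critical subsolution \cite{Fa,Mn}. For $H_1$ these orbits are geodesics of $g$, calibrated by $F$ and traversed with $g$-speed $2\rho^2$. Two curves calibrated by $F$ cannot cross. So these orbits are trapped between leaves, and they belong to $\cG(g)$. By (F2), the Mather measure is unique. Its projection $\mu$ to $\T^2$ is proportional to $\rho^{-2}\nu$, where $\nu$ is the projection of the measure in (F2). It is supported on the leaves.

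\emph{Return times.} Let $k_0=(1,0)$, $k_1=(1,1)$ and $k_{j+2}=k_{j+1}+k_j$, and put $Q_j:=P\cdot k_j$. Then
\[
\ell(k_j)=(-\omega)^{j+1},\qquad|\det(k_j,k_{j+1})|=1,\qquad Q_j/Q_{j+1}\to\omega.
\]
We only consider large $j$, for which $Q_j$ is positive and comparable to $|k_j|$. For $k\in\Z^2$,
\begin{equation}\label{eq:arith}
\ell(k)\text{ strictly between }0\text{ and }\ell(k_j)\quad\Longrightarrow\quad P\cdot k\notin(-Q_{j+1},Q_{j+2}).
\end{equation}
To see this, write $k+k_{j+1}=a k_{j+1}+b k_{j+2}$ with $a,b\in\Z$. The value of $\ell$ on this vector lies strictly between $\ell(k_{j+1})$ and $\ell(k_{j+2})$, which have opposite signs. So either $a,b\geq1$ or $a,b\leq0$, and \eqref{eq:arith} follows.

Let $\Omega_j$ be the closed strip between $G$ and $G+k_j$. It is bounded by an edge $\gamma_j$ of $G$ and an edge $\tilde\gamma_j$ of $G+k_j$. Since $Q_{j+3}=Q_j+2Q_{j+1}$, Lemma \ref{lem:strip} and \eqref{eq:arith} give
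\begin{equation}\label{eq:thin}
\dist\big(\gamma_j(t),\tilde\gamma_j(t)\big)\leq Ce^{|t-Q_j/2|-Q_{j+3}/2}.
\end{equation}
We shall compare the two sequences of viscosities
\[
\eps_j:=e^{-Q_j},\qquad\eps_j':=e^{-Q_{j+2}-Q_{j+1}/2}.
\]

\subsection{The resonant viscosities}
To treat \eqref{eq:erg} and \eqref{eq:main} together, we write both as
\begin{equation}\label{eq:both}
\eps f+|Du+P|^2-\rho^2=\eps\Delta u,
\end{equation}
where $f=-c(\eps)/\eps$ in the first case and $f=\lb u/\eps$ in the second. The solution $u$ is smooth, and $D^2u\leq CI$. Indeed, differentiate the equation twice in a unit direction $\tau$. At a maximum point of $u_{\tau\tau}$ this gives $2u_{\tau\tau}^2\leq\|D^2V_1\|_\infty$.

\begin{prop}\label{prop:res}
Along $\eps=\eps_j$ we have $\limsup_{j\to\infty}\int f\,d\mu\leq0$.
\end{prop}

\begin{proof}
Write $Q=Q_j$. The function $U:=u+P\cdot x-F$ is periodic. Let $\nabla$ and $\Delta_g=\rho^{-2}\Delta$ be the gradient and the Laplacian of $g$, with gradients measured in the norm of $g$. In the tube of (P2), equation \eqref{eq:both} becomes
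\begin{equation}\label{eq:tube}
\eps f\rho^{-2}+2U_t+|\nabla U|^2=\eps\Delta_gU+\eps(\log h)_t.
\end{equation}
Let $a(t,s):=\chi(t)\cos(\pi s/2)$, where
\[
\chi(t):=
\begin{cases}
\sin\frac\pi2(t+Q/2),&-Q/2\leq t\leq-Q/2+1,\\
1,&-Q/2+1\leq t\leq Q/2,\\
\cos\frac\pi2(t-Q/2),&Q/2\leq t\leq Q/2+1,
\end{cases}
\]
and $\chi:=0$ elsewhere. We integrate \eqref{eq:tube} against $a^2\,dt\,ds$.

The area element is $h\,dt\,ds$, and $|h\nabla(a^2/h)|\leq Cae^{|t|}$ by (P2). Since $\eps^2e^Q=\eps$, integration by parts gives
\begin{equation}\label{eq:r1}
\eps\iint a^2\Delta_gU\leq C\eps\iint ae^{|t|}|\nabla U|\leq\frac12\iint a^2|\nabla U|^2+C\eps.
\end{equation}
For any smooth $\phi$, the choice of $\chi$ gives
\begin{equation}\label{eq:ends}
\iint a^2\phi_t=\int_{-1}^1\int_{Q/2}^{Q/2+1}|(a^2)_t|\,\big(\phi(t,s)-\phi(t-Q,s)\big)\,dt\,ds.
\end{equation}
For $\phi=\log h$ the difference in \eqref{eq:ends} is bounded, so $\eps\iint a^2(\log h)_t\leq C\eps$.

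For $\phi=U$, take $t\in[Q/2,Q/2+1]$ and put $x:=X(t,s)$ and $x':=X(t-Q,s)+k_j$. Then $F(x')=F(x)$. By (P2) and \eqref{eq:thin}, $|x'-x|\leq Ce^{-Q/2}=C\sqrt\eps$. The function $t+r_0-\dist(\cdot,X(t+r_0,s))$ touches $F$ from below at $x$, and its second derivatives are uniformly bounded near $x$. Hence $DF(x)\cdot(x'-x)\leq C\eps$. Together with $D^2u\leq CI$, this yields
\[
U(x')-U(x)\leq(Du(x)+P)\cdot(x'-x)+C\eps\leq C\sqrt\eps\,|\nabla U(x)|+C\eps.
\]
Since $U$ is periodic and $|(a^2)_t|\leq Ca$, it follows from \eqref{eq:ends} that
\begin{equation}\label{eq:r2}
2\iint a^2U_t\geq-\frac12\iint a^2|\nabla U|^2-C\eps.
\end{equation}

Combining \eqref{eq:tube}, \eqref{eq:r1} and \eqref{eq:r2}, we obtain $\iint a^2f\rho^{-2}\leq C$. The tube is asymptotic to an edge at both ends. So by (F2), the image on $\T^2$ of $Q^{-1}a^2\,dt\,ds$ converges weakly to $\nu$. The functions $f$ are uniformly bounded and equi-Lipschitz; for \eqref{eq:erg} this is \cite[Theorem 1.1]{TZ2}. Dividing by $Q$, we conclude that $\limsup\int f\rho^{-2}d\nu\leq0$.
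\end{proof}

\subsection{The nonresonant viscosities}
For a smooth function $m>0$ and a smooth vector field $v$ on $\T^2$, define
\[
\cJ_\eps(m,v):=\int_{\T^2}\Big(\frac{|v-DF|^2+W}{\eps}\,m+\eps\,|D\sqrt m|^2\Big)dx.
\]
This is a rescaled form of the Guerra--Morato action \cite{GM}; see \cite{An,Ev} for its use in weak KAM theory. The following estimate is the main step of the proof.

\begin{prop}\label{prop:flux}
There is $C>0$ such that, for large $j$, for $\eps=\eps_j'$, and for all $(m,v)$ with $\Div(mv)=0$,
\[
\Big|\int_{\T^2}mv\,dx\Big|\leq C\cJ_\eps(m,v).
\]
\end{prop}

\begin{proof}
Write $\cJ=\cJ_\eps(m,v)$, and put
\[
Q:=Q_{j+1},\qquad T:=Q_{j+2}/2+Q/8+1,\qquad\dt_j:=e^{Q/8-Q_{j+3}/2}.
\]
The choice of $\eps_j'$ separates three scales:
\begin{equation}\label{eq:scales}
\dt_j=e^{-Q/8}\sqrt\eps,\qquad\sqrt\eps=e^{1-Q/8}\,e^{-T}.
\end{equation}
Let $\Psi$ be a stream function of $mv$ on $\R^2$. Its increment along a curve is the flux of $mv$ through that curve. We have $\Psi(x+k)=\Psi(x)+\sigma\cdot k$ for $k\in\Z^2$, where $\sigma\in\R^2$ satisfies $|\sigma|=|\int mv|$.

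\emph{Step 1. Two barriers with small flux.} Fix an edge of $G$. For $\theta\in[\theta_0,2\theta_0]$ consider the curve $B_\theta:=\{r=\theta e^{-|t|},\ |t|\leq T\}$. By (P1), $DF$ is parallel to $\partial_t$ on $B_\theta$, and the slope of $B_\theta$ is $O(r)$. So the normal component of $v$ is at most $|v-DF|+Cr$. Here $r$ is comparable to $e^{-|t|}$, and $W$ is comparable to $r^2$. Changing variables from $\theta$ to $r$, we get
\begin{align*}
\int_{\theta_0}^{2\theta_0}\operatorname*{osc}_{B_\theta}\Psi\,d\theta
&\leq C\iint e^{|t|}\big(|v-DF|+r\big)m\,dr\,dt\\
&\leq Ce^{2T}\int_G\big(|v-DF|^2+W\big)m\,dx\leq Ce^{2T}\eps\cJ,
\end{align*}
since $G$ projects injectively. By \eqref{eq:scales}, $e^{2T}\eps\leq C/Q$. We therefore find curves $B^+$ and $B^-$ of this form, along the upper and the lower edge, and numbers $\Psi^\pm$ such that
\begin{equation}\label{eq:barrier}
|\Psi-\Psi^\pm|\leq C\cJ/Q\qquad\text{on }B^\pm.
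\end{equation}

\emph{Step 2. Three narrow channels.} Fix $i\in\{j,j+1,j+2\}$. We work in the Fermi coordinates $(t,r)$ of $\gamma_i$, in the range $|t-Q_i/2|\leq Q/8$. In this range $|t|$ and $|t-Q_i|$ are large, and both are at most $T-1$.

By \eqref{eq:thin}, the geodesics $\gamma_i$ and $\tilde\gamma_i$ are $C\dt_j$-close for $|t-Q_i/2|\leq Q/8+1$. Hence they are also $C\dt_j$-close in $C^1$. Let $(\tilde t,\tilde r)$ be the Fermi coordinates of $\tilde\gamma_i$, with $\tilde r>0$ in $G+k_i$. Then
\begin{equation}\label{eq:charts}
|\tilde t-t|+|\tilde r+r|\leq C\dt_j\qquad\text{for }|r|\leq r_0/2.
\end{equation}
For each $t$ in our range, let $I_t$ be the following segment with constant coordinate $t$. It starts on the barrier along $\gamma_i$, crosses $\Omega_i$, and ends when it first meets the translated barrier along $\tilde\gamma_i$. Each barrier is at distance at least $\theta_0e^{-T}$ from its edge. So by \eqref{eq:scales}, \eqref{eq:charts} and (P1), $I_t$ contains $\{|r|\leq2\sqrt\eps\}$, and
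\[
W\geq\eps/C\qquad\text{on }I_t\cap\{|r|\geq\sqrt\eps\}.
\]
On the remaining part of $I_t$, the Poincar\'e inequality for $\sqrt m$ gives
\[
\int_{-\sqrt\eps}^{\sqrt\eps}m\,dr\leq C\int_{\sqrt\eps}^{2\sqrt\eps}m\,dr+C\eps\int_{-\sqrt\eps}^{2\sqrt\eps}|D\sqrt m|^2\,dr.
\]
Since $|v|\leq C(1+|v-DF|^2)$, we deduce that for a.e. $t$
\begin{equation}\label{eq:section}
\int_{I_t}m|v|\,dr\leq C\int_{I_t}\Big(\frac{|v-DF|^2+W}{\eps}\,m+\eps|D\sqrt m|^2\Big)dr.
\end{equation}

The union of the $I_t$ projects injectively to $\T^2$. Indeed, it lies in the open strip $G\cup\Omega_i\cup(G+k_i)$, and $|F-Q_i/2|\leq Q/8+1$ on it. If it met its translate by some $k\in\Z^2\setminus\{0\}$, we would have
\[
|\ell(k)|\leq|\ell(k_i)|,\qquad|P\cdot k|\leq Q/4+2<Q_j.
\]
The second inequality excludes $k=\pm k_i$. Then the two together contradict \eqref{eq:arith}, applied to $k$ or $-k$.

We may thus integrate \eqref{eq:section} over an interval of length $Q/4$ and bound the result by $C\cJ$. So the flux through some $I_t$ is at most $C\cJ/Q$. The ends of $I_t$ lie on $B^+$ and $B^-+k_i$ if $\ell(k_i)>0$, and on $B^-$ and $B^++k_i$ otherwise. With \eqref{eq:barrier}, this gives
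\begin{equation}\label{eq:three}
\big|\sigma\cdot k_i+(-1)^i(\Psi^+-\Psi^-)\big|\leq C\cJ/Q,\qquad i=j,\ j+1,\ j+2.
\end{equation}

\emph{Step 3. Conclusion.} Add the first two relations in \eqref{eq:three} and subtract the third. Since $k_j+k_{j+1}=k_{j+2}$, we get $|\Psi^+-\Psi^-|\leq C\cJ/Q$. Hence $|\sigma\cdot k_j|+|\sigma\cdot k_{j+1}|\leq C\cJ/Q$. The vectors $k_j,k_{j+1}$ have determinant $\pm1$ and length at most $CQ$. Therefore $|\sigma|\leq C\cJ$.
\end{proof}

\subsection{Proof of the divergence}

\begin{proof}[Proof of Theorem \ref{thm:div} \textup{(i)}]
Let $u$ solve \eqref{eq:both}, and put $q:=Du+P$. Let $m>0$ be the occupation density of the optimal diffusion, that is, the solution of
\[
\eps\Delta m+2\Div(mq)=0,\qquad\int_{\T^2}m=1.
\]
Then $v:=q+\frac\eps2D\log m$ satisfies $\Div(mv)=0$. Integrating \eqref{eq:both} against $m$, we find
\[
\eps\int fm=\int\big((\rho^2-|q|^2)m-\eps q\cdot Dm\big)=\int\big((\rho^2-|v|^2)m+\eps^2|D\sqrt m|^2\big).
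\]
The field $v-DF$ is the gradient of a periodic Lipschitz function, so $\int mv\cdot(v-DF)=0$. Hence $\int(\rho^2-|v|^2)m=\int(|v-DF|^2+W)m$, and
\begin{equation}\label{eq:identity}
\int fm=\cJ_\eps(m,v)\geq0.
\end{equation}

The Lagrangian of $H_1$ is $L(x,\dot x)=\frac14|\dot x|^2-P\cdot\dot x+\rho^2$. The image of $m\,dx$ under $x\mapsto(x,2v(x))$ is a closed measure. Since $\int mv\cdot(DF-P)=0$, its action is
\begin{equation}\label{eq:action}
\int\big(|v|^2-2P\cdot v+\rho^2\big)m=\int\big(|v-DF|^2+W\big)m\leq\eps\int fm=O(\eps).
\end{equation}
These measures have bounded second moments, and their limits as $\eps\to0^+$ are closed and minimizing. By uniqueness of the Mather measure, $m\,dx\rightharpoonup\mu$. Thus \eqref{eq:identity} gives
\begin{equation}\label{eq:cost}
\int f\,d\mu=\cJ_\eps(m,v)+o(1).
\end{equation}

By \eqref{eq:action}, $2P\cdot\int mv\geq\min\rho^2-O(\eps)$. So Proposition \ref{prop:flux} gives a constant $\dt_*>0$ with $\cJ_\eps(m,v)\geq\dt_*$ for $\eps=\eps_j'$ and large $j$. Together with \eqref{eq:cost} and Proposition \ref{prop:res}, this shows that
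\begin{equation}\label{eq:osc}
\lim_{j\to\infty}\int f\,d\mu=0\quad\text{along }\eps_j,
\qquad
\liminf_{j\to\infty}\int f\,d\mu\geq\dt_*\quad\text{along }\eps_j'.
\end{equation}
For $f=-c(\eps)/\eps$, which is nonnegative by \eqref{eq:identity}, this is the assertion on $c(\eps)$. By \hL, the function $\eps(\lb)$ takes the values $\eps_j$ and $\eps_j'$ along two sequences $\lb\to0^+$. With $f=\lb u_\lb/\eps$, we obtain one accumulating function with $\mu$-mean $0$ and another with $\mu$-mean at least $\eta\dt_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div} \textup{(ii)}]
We add a degenerate well at $0$, separated from the leaves by a high wall.

\emph{Step 1. The potential.} Let $D_a$ be the open disc of radius $a$ centered at $0$, and write $\mathcal D=\overline D_{5R}$. Keep $\rho$ fixed outside $D_{4R}$. The set $\T^2\setminus D_{4R}$ is connected and carries $\mu$. So there is a constant $C_1$, independent of the values of $\rho$ in $D_{4R}$, such that
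\begin{equation}\label{eq:C1}
|w+P\cdot x|\leq C_1\quad\text{on }\mathcal D\setminus D_{4R}
\end{equation}
for every critical subsolution $w$ of $H_1$ with $0\leq\int w\,d\mu\leq1$.

Fix a smooth function $\vartheta$ on $\mathcal D$, equal to $0$ in $D_{2R}$ and to $C_1+1$ outside $D_{3R}$. Choose $\rho$ in $D_{4R}$ so that $\rho>|D\vartheta|$ on $\mathcal D$. Finally, choose a smooth $V_2\leq V_1$ on $\T^2$ such that
\[
V_2=V_1\ \text{ outside }D_R,\qquad V_2=|x|^4\ \text{ near }0,\qquad V_2>0\ \text{ away from }0.
\]
Since $DF=0$ on $\mathcal D$, we still have $|DF|^2\leq V_2$. As $H_2\geq H_1$, it follows that $c(H_2)=0$.

The proof of \eqref{eq:identity} applies to $H_2$ and gives $c(\eps)\leq0$. Multiplying \eqref{eq:erg} by $a^2$ and completing the square, we get
\[
-c(\eps)\int a^2\leq\int\big(V_2a^2+\eps^2|Da|^2\big)
\]
for every smooth $a$. A bump function of width $\eps^{1/3}$ at $0$ gives $c(\eps)=O(\eps^{4/3})$.

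\emph{Step 2. Comparison with $H_1$.} Let $u^i_\lb$ solve \eqref{eq:main} for $H_i$. Take any sequence along which $u^i_\lb\to u^i_0$ for $i=1,2$. By \eqref{eq:cost}, $\beta:=\int u^1_0\,d\mu\geq0$. We claim that
\begin{equation}\label{eq:claim}
u^2_0(0)=0,\qquad\min\{\beta,1\}\leq\int u^2_0\,d\mu\leq\beta.
\end{equation}
The comparison principle gives $u^2_\lb\leq u^1_\lb$, and Lemma \ref{lem:upper} gives $u^2_0(0)\leq\eta J(0)=0$. It remains to prove the two lower bounds.

Write $\cN u:=|Du+P|^2-\eps\Delta u$. Put $w_\lb:=u^1_\lb-\max\{\beta-1,0\}$, with limit $w$, and put $\phi:=\vartheta-P\cdot x$ on $\mathcal D$. Then, for small $\lb$,
\[
\lb w_\lb+\cN w_\lb\leq V_1\quad\text{on }\T^2,\qquad
\lb\phi+\cN\phi\leq V_2+C\lb^{4/3}\quad\text{on }\mathcal D.
\]
The second inequality follows from $V_2\geq|x|^4/C$ in $D_{2R}$, and from $|D\vartheta|^2<V_2$ elsewhere in $\mathcal D$.

The function $w$ is a viscosity solution of $|Dw+P|=\rho$, and $|D\vartheta|<\rho$. Hence $w+P\cdot x+\vartheta$ has no interior minimum in $\mathcal D$. By \eqref{eq:C1}, it is therefore at least $1$ in $\mathcal D$. Using \eqref{eq:C1} once more, we have
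\begin{equation}\label{eq:sep}
\phi\leq w-1\quad\text{in }D_{2R},\qquad\phi\geq w+1\quad\text{on }\mathcal D\setminus D_{4R}.
\end{equation}
Take $\chi\in C_c^\infty(D_{5R})$ with $\chi\geq0$ and $\chi=1$ in $D_{4R}$, and define
\[
\psi:=e^{-w_\lb/\eps}+\chi e^{-\phi/\eps},\qquad\hat u:=-\eps\log\psi,\qquad\theta:=e^{-w_\lb/\eps}/\psi.
\]
The expression $\psi\,\cN\hat u=\eps^2\Delta\psi-2\eps P\cdot D\psi+|P|^2\psi$ is linear in $\psi$. So in $D_{4R}$ we have $\cN\hat u=\theta\cN w_\lb+(1-\theta)\cN\phi$ and $\hat u\leq\min\{w_\lb,\phi\}$. Therefore
\[
\lb\hat u+\cN\hat u-V_2\leq\theta(V_1-V_2)+C\lb^{4/3}=o(\lb)\qquad\text{in }D_{4R},
\]
because $\theta$ is exponentially small in $D_R$ by \eqref{eq:sep}. Outside $D_{4R}$ we have $V_1=V_2$ and $\hat u\leq w_\lb$, and $\cN\hat u-\cN w_\lb$ is exponentially small by \eqref{eq:sep}. So the bound $o(\lb)$ holds on all of $\T^2$.

The comparison principle now gives $u^2_\lb\geq\hat u-o(1)$. Thus $u^2_0\geq w$ outside $\mathcal D$, and $u^2_0(0)\geq\phi(0)=0$. This proves \eqref{eq:claim}.

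By \eqref{eq:claim} and \eqref{eq:osc}, the quantity $\int u^2_\lb\,d\mu-u^2_\lb(0)$ tends to $0$ along $\eps_j$. Along $\eps_j'$ its lower limit is at least $\min\{\eta\dt_*,1\}$. It does not change when a constant is added to $u^2_\lb$, so (ii) follows.
\end{proof}

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:ric}]
Let $\beta:=(1-\alpha)/2>0$, and consider the parabolic cylinder function
\[
\psi(s):=e^{-s^2/4}I(s),\qquad I(s):=\int_0^\infty t^{\beta-1}e^{-st-t^2/2}\,dt.
\]
Integration by parts gives $I''-sI'=\beta I$, so $\psi''=(s^2/4-\alpha/2)\psi$. For every positive solution of this linear equation, $-2\psi'/\psi$ solves the Riccati equation. We take
\[
R_\alpha:=-2\psi'/\psi=s-2I'/I,\qquad\Theta_\alpha(s):=-2\log\big(\psi(s)+\psi(-s)\big).
\]
As $s\to+\infty$, the substitution $t=\tau/s$ gives $-I'/I=(\beta+o(1))/s$. As $s\to-\infty$, the substitution $t=|s|+\tau$ gives $-I'/I=|s|+(\beta-1+o(1))/|s|$. This is the expansion of $R_\alpha$. Integrating it, we get $\log\psi(s)=-(\frac14+o(1))s|s|$, which gives the expansion of $\Theta_\alpha$.
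\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pplus}]
Let $q:=p_+-p_0\geq0$. Taylor's formula gives $V=\frac12A_1q^2$ and $b=A_2q$, where $A_1,A_2$ are averages of $\partial_{pp}H(x,\cdot)$ over $[p_0,p_+]$. So $q$ and $b$ are comparable to $\sqrt V$. Since $V''(z)=A(z)S(z)^2$, the expansion of $b$ follows.

Outside $Z$, $p_+$ is $C^2$ by the implicit function theorem, and
\[
bp_+'=-\partial_xH(x,p_+)=V'-A_3q,
\]
where $A_3$ is an average of $\partial_{xp}H(x,\cdot)$ over the same interval. As $|V'|\leq C\sqrt V$, the derivative $q'$ is bounded outside $Z$. Since $q=0$ on $Z$, the function $q$ is Lipschitz and $q'=0$ a.e. on $Z$. So $p_+$ and $b$ are Lipschitz.

We have $p_0'=-\partial_{xp}H/\partial_{pp}H$ at $(x,p_0)$. Hence $p_+'=p_0'(z)+V'/b+o(1)$ as $x\to z$ outside $Z$. If $V''(z)>0$, then $V'/b=S(z)\sgn(x-z)+o(1)$, as required. If $V''(z)=0$, let $\dt>0$, and take $x$ so close to $z$ that $|V''|\leq\dt$ within distance $2|x-z|$ of $z$. Then $|V'(x)|/\dt\leq|x-z|$, and
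\[
0\leq V\big(x-V'(x)/\dt\big)\leq V(x)-V'(x)^2/(2\dt).
\]
Thus $V'=o(\sqrt V)$, that is, $V'/b\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:strip}]
Constants here may depend on $M$. The linear forms $\ell$ and $P\cdot x$ are independent, and $F_0-P\cdot x$ is bounded. Hence $\dist(\gamma(t),\tilde\gamma(t))\leq C$ for all $t$. So we may assume that $t-t_1$ and $t_2-t$ are large. Suppose first that $t_1,t_2$ are finite.

A shortest segment from $\gamma(s)$ to $\tilde\gamma(s)$ meets each of these minimal geodesics only once, so it crosses $\Omega$. Take the two segments with $s=t_1+C_0$ and $s=t_2-C_0$. They cut out of $\Omega$ a geodesic quadrilateral whose angles are less than $\pi$. On its boundary, and hence inside it, $P\cdot x$ lies in $[t_1+C_0-C,\,t_2-C_0+C]$. A cap which meets $\Omega$ is contained in $\Omega$, together with its lattice point. So for a large fixed $C_0$ the quadrilateral meets no cap. It is then a disc of curvature $-1$ with convex boundary, and hence it is isometric to a convex quadrilateral in the hyperbolic plane.

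In that plane, let $r(t)$ be the distance from $\tilde\gamma(t)$ to the line extending $\gamma$. The function $\sinh r$ satisfies $(\sinh r)''=\sinh r$ and is bounded by $C$ at both ends. Therefore $r(t)\leq C(e^{t_1-t}+e^{t-t_2})$. The nearest point of the line is within bounded distance of $\gamma(t)$, so it is a point $\gamma(t')$ on the side of the quadrilateral. Since $F_0$ is $1$-Lipschitz for $g_0$, we have $|t'-t|\leq r(t)$. Thus $\dist(\gamma(t),\tilde\gamma(t))\leq2r(t)$.

If $t_1$ or $t_2$ is infinite, we exhaust the end of $\Omega$ by such quadrilaterals. The estimate passes to the limit, and the end is isometric to a region between two asymptotic rays. Placing their common ideal endpoint at infinity gives the stated model.
\end{proof}

\end{document}
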